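# Existence of strong solutions for dynamic perfect plasticity with thermal softening: a sharp parabolicity condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the dynamic Prandtl–Reuss system of perfect plasticity, coupled to the heat equation through a temperature-dependent yield stress and through the heat produced by plastic flow. The model contains no viscosity, hardening or gradient regularization. For the periodic problem in any dimension, we prove that global strong solutions exist for all $H^1$ data if and only if an explicit effective heat capacity is positive. In that case the velocity remains in $H^1$, so that no slip surface forms, even if the material softens up to melting. If the condition fails at a single temperature, there are constant data with no strong solution on any time interval. The existence result extends to scalar displacements in bounded convex domains.

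## 1. Introduction

Plastic flow heats a metal, and a hotter metal yields at a lower stress. This feedback concentrates fast deformations in thin shear bands, and heat conduction is expected to keep their width positive [20]. We ask whether conduction alone makes the evolution globally solvable when the plastic response is rate-independent and there is no hardening.

The system, at small strains and unit density, is

$$\partial_t v-\operatorname{div}\sigma+\nabla f(\theta)=b, \tag{1.1}$$

$$\mathbb A\,\partial_t\sigma+q=\varepsilon(v)+L, \tag{1.2}$$

$$\operatorname{tr}q=0,\qquad \sigma_D\in k(\theta)K,\qquad \sigma:q=k(\theta)h(q), \tag{1.3}$$

$$c_0\,\partial_t\theta-\kappa\Delta\theta=k(\theta)h(q)-f(\theta)\operatorname{div}v. \tag{1.4}$$

The unknowns are the velocity $v$, the elastic stress $\sigma$, the plastic strain rate $q$ and the temperature $\theta$. Here $\varepsilon(v)$ is the symmetric gradient, $\sigma_D$ is the deviatoric part of $\sigma$, and $\mathbb A$ is the compliance tensor. The convex set $K$ describes the yield criterion, $h$ is its support function, and $k(\theta)$ is the yield stress. The constants $c_0$ and $\kappa$ are the heat capacity and the conductivity, and $b$ is a body force.

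The function $f$ is an optional bounded thermal stress; shear band models usually take $f=0$. We impose periodic boundary conditions, and the constant matrix $L$ is a prescribed mean strain rate. The initial conditions are

$$v(0)=v_0,\qquad \sigma(0)=\sigma_0,\qquad \theta(0)=\theta_0. \tag{1.5}$$

There are three difficulties. First, the energy controls the plastic heat source only in $L^1$, so that $q$ is a priori a measure, to be multiplied by a function of a possibly discontinuous temperature. Second, the yield set moves with the solution, which destroys the $L^2$ contraction property of the isothermal problem. Third, the heat source contains $\partial_t\theta$ implicitly, since a shrinking yield set releases elastic energy.

A formal computation shows what to expect. In one-dimensional shear with modulus $\mu$, during plastic loading we have $\sigma=k(\theta)$, and the system becomes

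$$\partial_t v=k'\,\partial_x\theta,\qquad (c_0+kk'/\mu)\,\partial_t\theta-\kappa\,\partial_x^2\theta=k\,\partial_x v .$$

Suppose that $k'<0<c_0+kk'/\mu$, and freeze the coefficients. If $\kappa=0$, the growth rates of the Fourier modes are unbounded. If $\kappa>0$, they are at most $|kk'|/\kappa$. We prove a nonlinear, multidimensional counterpart of this bound.

Let us review earlier work. For a fixed yield set, dynamic weak solutions were constructed in [1]. Away from boundaries, contraction and translation invariance propagate $H^1$ regularity [2, 9], and our use of spatial translations follows this idea.

The coupled theories known to us retain some regularizing mechanism. Kelvin–Voigt viscosity is present in [3], in the theory of perfect thermoplasticity of [17], and in the one-dimensional model of [12]. It is also present in [16], where the yield set depends on the temperature and perfect plasticity is reached in a slow-loading limit. In [6] the yield function depends on the temperature, but kinematic hardening is added and the heat equation is modified. Rate-dependent flow rules are treated in [11, 19] and, with defect measures, in [8]. We know of no previous global existence theorem for (1.1)–(1.4) with softening in more than one dimension.

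A related work is that of Bonetti, Colli, Fabrizio and Gilardi on shape memory alloys [5], which also couples a wave equation, an internal variable and a dissipative heat source. There, the terms containing $\partial_t\theta$ are collected in an auxiliary function $w$, whose monotonicity is the parabolicity condition. The limit of the dissipation is then found by computing it from the energy identity of the wave equation.

We use the latter device when passing to the limit. In our problem an analogue of $w$ is hidden in the flow rule: it is the thermal energy plus the elastic energy stored at yield. Its monotonicity bounds $q$, $\partial_t\theta$ and $\Delta\theta$ in $L^2$ by $\nabla v$. An inequality of Lions–Villani type [14] for nonnegative functions then turns the $H^1$ estimate into a *linear* Gronwall inequality. At a single material point, our condition is analogous to the restriction on the Lipschitz constant in state-dependent sweeping processes [13]. The new point is that it is necessary and sufficient for the full system.

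The results have limits. We do not prove uniqueness, and bounded domains are treated only for scalar displacements. The unbounded law $f(\theta)=\beta\theta$ is not covered; for that law, even without plasticity, the three-dimensional results of [4, 7] give small-data, local or generalized solutions.

Section 2 states the results. In Section 3 we solve a time-discrete problem and derive uniform estimates. Section 4 proves existence, and Section 5 shows that the parabolicity condition is necessary.

## 2. Assumptions and results

Unless otherwise stated, $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$. We fix $T>0$ and set $Q_t=\Omega\times(0,t)$ and $Q=Q_T$. We write

$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=H^2(\Omega)$$

for scalar, vector and matrix fields alike, and $\|\cdot\|$ for the norm of $H$. The symmetric matrices form the space $\mathbb S$, and the trace-free ones its subspace $\mathbb S_D$.

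We assume that $c_0,\kappa>0$, that $\mathbb C=\mathbb A^{-1}$ is a symmetric positive definite operator on $\mathbb S$, and that

$$K \text{ is a compact convex neighborhood of } 0 \text{ in } \mathbb S_D. \tag{2.1}$$

The temperature ranges in $J=[\theta_*,\theta^*]$ or in $J=[\theta_*,\infty)$, with $\theta_*\ge0$. We require that $k,f\in C^2(J)$, that $k\ge0$, and that

$$|g(r)|+|g'(r)|+(1+r)|g''(r)|\le C_0\quad\text{for } r\in J \text{ and } g=k,f, \tag{2.2}$$

$$f(\theta_*)=0,\qquad k(\theta^*)=f(\theta^*)=0\ \text{ if } J \text{ is bounded}. \tag{2.3}$$

Thus $\theta^*$ is a melting temperature. The data satisfy

$$v_0,\sigma_0,\theta_0\in V,\quad \theta_0\in J\ \text{ and }\ (\sigma_0)_D\in k(\theta_0)K\ \text{ a.e.},\quad b\in L^2(0,T;V),\quad L\in\mathbb S_D. \tag{2.4}$$

Set $|\eta|_{\mathbb C}^2=\mathbb C\eta:\eta$ and

$$h(\eta)=\max_{m\in K}m:\eta,\qquad R=\max\{h(\eta):\eta\in\mathbb S_D,\ |\eta|_{\mathbb C}=1\},$$

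$$w(r)=c_0r+\frac{R^2}{2}k(r)^2 .$$

The parabolicity condition is

$$w'(r)=c_0+R^2k(r)k'(r)>0\quad\text{for every } r\in J. \tag{2.5}$$

**Definition 2.1.** A strong solution on $(0,T)$ is a quadruplet $(v,\sigma,q,\theta)$ with

$$v,\sigma,\theta\in H^1(0,T;H)\cap L^\infty(0,T;V),\qquad \theta\in L^2(0,T;W),\qquad q\in L^2(Q),$$

such that $\theta\in J$ and (1.1)–(1.4) hold a.e. in $Q$, and (1.5) is satisfied.

**Theorem 2.2.** *Assume (2.1)–(2.5). Then, for every $T>0$, there is a strong solution on $(0,T)$ such that*

$$\sup_{t\le T}\big(\|\nabla v\|^2+\|\nabla\sigma\|^2+\|\nabla\theta\|^2\big)\le Ce^{C(1+1/\kappa)T}\big(|L|^2+\|\nabla v_0\|^2+\|\nabla\sigma_0\|^2+\|\nabla\theta_0\|^2+\|\nabla b\|_{L^2(Q)}^2\big), \tag{2.6}$$

*where $C$ does not depend on $\kappa$, $T$ or the data.*

**Theorem 2.3.** *Assume (2.1)–(2.3), and let $w'(\bar\theta)\le0$ for some $\bar\theta\in J$. Then there are constant data satisfying (2.4), with $v_0=0$, $\theta_0=\bar\theta$ and $b=0$, for which no strong solution exists on any interval $(0,T)$.*

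**Remark 2.4.** The assumptions allow anisotropic elasticity and the criteria of von Mises, Tresca and Hill. They cover the softening laws $k_0(1-\theta/\theta^*)$, $k_0e^{-a\theta}$ and, if $\theta_*>0$, $k_0\theta^{-a}$. For an isotropic von Mises material with shear modulus $\mu$ we have $R^2=1/(2\mu)$, and (2.5) reads $-kk'<2\mu c_0$. For typical steels the left side is smaller than the right side by more than two orders of magnitude.

For a scalar displacement, as in antiplane shear, $\sigma$ and $q$ are vectors and the system reads

$$\begin{gathered}\partial_tv-\operatorname{div}\sigma=b,\qquad \mu^{-1}\partial_t\sigma+q=\nabla v,\qquad |\sigma|\le k(\theta),\qquad \sigma\cdot q=k(\theta)|q|,\\ c_0\,\partial_t\theta-\kappa\Delta\theta=k(\theta)|q|.\end{gathered} \tag{2.7}$$

**Theorem 2.5.** *Let $\Omega\subset\mathbb R^d$ be a smooth bounded convex domain, with boundary $\Gamma$ and outer normal $\nu$. Let $k\ge0$ satisfy (2.2), (2.3) and $c_0+kk'/\mu>0$ on $J$. Assume that $v_0,\sigma_0,\theta_0\in V$ and $b\in L^2(0,T;V)$, that $\theta_0\in J$ and $|\sigma_0|\le k(\theta_0)$ a.e., and that $\sigma_0\cdot\nu=0$ on $\Gamma$. Then problem (2.7), (1.5), with $\sigma\cdot\nu=\partial_\nu\theta=0$ on $\Gamma$, has a solution with the regularity of Definition 2.1.*

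We approximate the problem by an implicit time discretization of catching-up type [15]. Let $\tau=T/N$, let $\delta z_n=(z_n-z_{n-1})/\tau$, and let $b_n$ be the mean of $b$ over $((n-1)\tau,n\tau)$. We abbreviate

$$k_n=k(\theta_n),\qquad f_n=f(\theta_n),\qquad e_n=\varepsilon(v_n)+L.$$

A triple $(\sigma,q,s)\in\mathbb S\times\mathbb S_D\times[0,\infty)$ is called *admissible* if $\sigma_D\in sK$ and $\sigma:q=sh(q)$. For $n=1,\dots,N$ the scheme is

$$\delta v_n-\tau\Delta v_n-\operatorname{div}\sigma_n+\nabla f_n=b_n, \tag{2.8}$$

$$\mathbb A\,\delta\sigma_n+q_n=e_n,\qquad (\sigma_n,q_n,k_n)\ \text{is admissible a.e.}, \tag{2.9}$$

$$c_0\,\delta\theta_n-\kappa\Delta\theta_n=k_nh(q_n)-f_n\operatorname{div}v_n. \tag{2.10}$$

We now collect some tools. We often use $z_n\,\delta z_n\ge\frac12\delta(z_n^2)$, and its analogue for nonnegative quadratic forms. On a smooth bounded convex domain, fields $X,Y\in V$ tangent to $\Gamma$ satisfy

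$$\int_\Omega\operatorname{div}X\operatorname{div}Y=\sum_{i,j}\int_\Omega\partial_iX_j\,\partial_jY_i+\int_\Gamma \mathrm{II}(X,Y), \tag{2.11}$$

where the second fundamental form $\mathrm{II}$ is nonnegative. This is [10, Thm. 3.1.1.1], after polarization.

**Lemma 2.6.** *(i) Any two admissible triples satisfy*

$$(\sigma_1-\sigma_2):(q_1-q_2)\ge(s_1-s_2)\big(h(q_1)-h(q_2)\big). \tag{2.12}$$

*(ii) There are Lipschitz maps $\Sigma,\Pi$ on $\mathbb S\times[0,\infty)$, vanishing for $\xi=0$, such that $(\Sigma(\xi,s),\Pi(\xi,s),s)$ is admissible and $\Sigma+\mathbb C\Pi=\xi$. Moreover,*

$$\mathbb A(\xi_1-\xi_2):\big(\Sigma(\xi_1,s)-\Sigma(\xi_2,s)\big)\ge0. \tag{2.13}$$

*Proof.* Part (i) follows from $\sigma_i:q_i=s_ih(q_i)$ and $\sigma_i:q_j\le s_ih(q_j)$.

For (ii), let $\Pi$ minimize $\frac12|\pi|_{\mathbb C}^2-\xi:\pi+sh(\pi)$ over $\pi\in\mathbb S_D$, and put $\Sigma=\xi-\mathbb C\Pi$. The optimality condition is $\Sigma_D\in s\,\partial h(\Pi)$, which is admissibility. Denote differences by brackets. Since $h$ is Lipschitz, (2.12) gives

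$$|[\Pi]|_{\mathbb C}^2=[\xi]:[\Pi]-[\Sigma]:[\Pi]\le C\big(|[\xi]|+|[s]|\big)|[\Pi]|.$$

Hence both maps are Lipschitz. If $[s]=0$, then $\mathbb A[\xi]:[\Sigma]=\mathbb A[\Sigma]:[\Sigma]+[\Pi]:[\Sigma]\ge0$. ∎

**Lemma 2.7** (cf. [14])**.** *Let $\theta\in W$ take values in $J$, and let $g\in C^2(J)$ satisfy (2.2). Then $g(\theta)\in W$ and*

$$\|\nabla^2g(\theta)\|\le4C_0\|\Delta\theta\|.$$

*The same holds on a smooth bounded convex domain if $\partial_\nu\theta=0$, and then $\partial_\nu g(\theta)=0$.*

*Proof.* Assume first that $\theta$ is smooth, and put $z=1+\theta\ge1$. We have $\|\nabla^2z\|\le\|\Delta z\|$, by integration by parts or by (2.11). Therefore

$$\int_\Omega\frac{|\nabla z|^4}{z^2}=\int_\Omega\frac{|\nabla z|^2\Delta z+2\,\nabla^2z\,\nabla z\cdot\nabla z}{z}\le3\|\Delta z\|\,\Big\|\frac{|\nabla z|^2}{z}\Big\|,$$

so that $\|\,|\nabla z|^2/z\,\|\le3\|\Delta\theta\|$. The claim follows from (2.2) and

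$$\nabla^2g(\theta)=g'(\theta)\nabla^2\theta+g''(\theta)\nabla\theta\otimes\nabla\theta.$$

In general, approximate $\theta$ by the periodic or Neumann heat semigroup. This preserves the range $J$ and does not increase $\|\Delta\theta\|$, so we conclude by weak compactness in $W$. ∎

From now on, $C$ and $C_i$ denote constants that depend only on $d$, $c_0$, $\mathbb C$, $K$, $k$ and $f$.

## 3. The approximating problem

In this section we assume (2.1)–(2.5). If $J$ is unbounded, Taylor's formula with step $\sqrt{1+r}$ and (2.2) give $|k'(r)|\le C(1+r)^{-1/2}$, so that $w'(r)\to c_0$ as $r\to\infty$. Hence, in both cases, there is $\lambda_0\in(0,c_0]$ such that

$$w'\ge\lambda_0\quad\text{on } J. \tag{3.1}$$

**Proposition 3.1.** *For every $N$, the scheme (2.8)–(2.10) has a solution with $v_n\in V$, $\sigma_n,q_n\in H$, $\theta_n\in W$ and $\theta_n\in J$ a.e. Here (2.8) is understood in the weak sense.*

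*Proof.* Extend $k$ and $f$ continuously by constants outside $J$. Suppose that step $n-1$ has been solved, and fix $\tilde\theta\in H$. For $v\in V$ set

$$\xi=\sigma_{n-1}+\tau\mathbb C(\varepsilon(v)+L),\qquad \sigma=\Sigma(\xi,k(\tilde\theta)),\qquad q=\tau^{-1}\Pi(\xi,k(\tilde\theta)).$$

Then (2.9) holds with $k(\tilde\theta)$ in place of $k_n$. Insert this $\sigma$ in (2.8), and replace $f_n$ by $f(\tilde\theta)$. By Lemma 2.6, we obtain an equation for $v$ governed by a Lipschitz, strongly monotone operator from $V$ to its dual.

This equation has a unique solution, which depends Lipschitz continuously on $\tilde\theta\in H$. The solution is bounded in $V$ independently of $\tilde\theta$, because $|\Sigma(\xi,s)|\le C|\xi|$ and $f$ is bounded. Consequently

$$F(\tilde\theta)=k(\tilde\theta)h(q)-f(\tilde\theta)\operatorname{div}v$$

defines a continuous map from $H$ into a bounded subset of $H$. Let $\theta$ solve

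$$c_0(\theta-\theta_{n-1})/\tau-\kappa\Delta\theta=F(\tilde\theta).$$

The map $\tilde\theta\mapsto\theta$ is continuous on $H$, and its range is bounded in $W$. Schauder's theorem provides a fixed point $\theta_n$.

By (2.3), the right side of (2.10) is nonnegative where $\theta_n<\theta_*$, and it vanishes where $\theta_n>\theta^*$. Testing by $(\theta_*-\theta_n)^+$ and, if $J$ is bounded, by $(\theta_n-\theta^*)^+$, we find that $\theta_n\in J$. ∎

**First a priori estimate.** We know that $\sigma_n:q_n=k_nh(q_n)$ and $\sigma_{n-1}:q_n\le k_{n-1}h(q_n)$. For $n=1$ the latter follows from (2.4). Hence (2.9) gives

$$\mathbb Cq_n:(e_n-q_n)=q_n:\delta\sigma_n\ge h(q_n)\,\delta k_n\quad\text{a.e.}$$

Since $0\le h(q_n)\le R|q_n|_{\mathbb C}$, we obtain the pointwise bound

$$|q_n|_{\mathbb C}\le|e_n|_{\mathbb C}+R\,(-\delta k_n)^+. \tag{3.2}$$

It follows that

$$k_nh(q_n)\le C|e_n|+R^2k_n(-\delta k_n)^+.$$

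At points where $\delta\theta_n>0$, inequality (3.1) yields

$$R^2k_n(k_{n-1}-k_n)\le\frac{R^2}{2}\big(k_{n-1}^2-k_n^2\big)\le(c_0-\lambda_0)(\theta_n-\theta_{n-1}).$$

At the other points, $k_nh(q_n)\,\delta\theta_n\le0$. In all cases,

$$k_nh(q_n)\,\delta\theta_n\le(c_0-\lambda_0)|\delta\theta_n|^2+C|e_n||\delta\theta_n|.$$

We now test (2.10) by $\delta\theta_n$. As $f$ is bounded, Young's inequality leads to

$$\lambda_0\|\delta\theta_n\|^2+\kappa\,\delta\|\nabla\theta_n\|^2\le C_1\big(\|\nabla v_n\|^2+|L|^2\big). \tag{3.3}$$

**Consequence.** Put $Y_n=\|\nabla v_n\|+|L|+\|\delta\theta_n\|$. From (3.2) and the Lipschitz continuity of $k$, and then from (2.9) and (2.10), we get

$$\|q_n\|+\|\delta\sigma_n\|+\kappa\|\Delta\theta_n\|\le CY_n. \tag{3.4}$$

Lemma 2.7 then shows that $k_n,f_n\in W$ and

$$\|\nabla^2k_n\|+\|\nabla^2f_n\|\le\frac C\kappa\,Y_n. \tag{3.5}$$

**Second a priori estimate.** We show by induction that $\sigma_n\in V$. Fix a coordinate direction $j$, and let $D$ and $D^-$ be the forward and backward difference quotients in that direction. Test (2.8) by $-D^-Dv_n$, and use

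$$\varepsilon(Dv_n)=\mathbb A\,\delta D\sigma_n+Dq_n.$$

Writing $\|z\|_{\mathbb A}^2=\int_\Omega\mathbb Az:z$, we obtain

$$\frac12\delta\big(\|Dv_n\|^2+\|D\sigma_n\|_{\mathbb A}^2\big)+\tau\|\nabla Dv_n\|^2+\int_\Omega Dq_n:D\sigma_n\le\int_\Omega D(b_n-\nabla f_n)\cdot Dv_n.$$

The plastic term has no sign. However, (2.12) and a summation by parts move both differences onto the yield stress:

$$\int_\Omega Dq_n:D\sigma_n\ge\int_\Omega Dh(q_n)\,Dk_n=-\int_\Omega h(q_n)\,D^-Dk_n.$$

As the step tends to zero, $D^-Dk_n\to\partial_j^2k_n$ in $H$. Since $v_{n-1},\sigma_{n-1}\in V$, the quotients $D\sigma_n$ and $\nabla Dv_n$ remain bounded in $H$. Thus $\sigma_n\in V$ and $v_n\in W$. Passing to the limit and summing over $j$, we find

$$\frac12\delta\big(\|\nabla v_n\|^2+\|\nabla\sigma_n\|_{\mathbb A}^2\big)+\tau\|\nabla^2v_n\|^2\le\big(\|\nabla b_n\|+\|\nabla^2f_n\|\big)\|\nabla v_n\|+\int_\Omega h(q_n)\Delta k_n. \tag{3.6}$$

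By (3.4) and (3.5), twice the right side is at most

$$\|\nabla b_n\|^2+\|\nabla v_n\|^2+\frac{C_2}{\kappa}\big(\|\nabla v_n\|^2+|L|^2+\|\delta\theta_n\|^2\big). \tag{3.7}$$

**Conclusion.** Set $M=(C_2+1)/\lambda_0$ and

$$E_n=|L|^2+\|\nabla v_n\|^2+\|\nabla\sigma_n\|_{\mathbb A}^2+M\|\nabla\theta_n\|^2.$$

We add (3.3), multiplied by $M/\kappa$, to twice (3.6). In view of (3.7),

$$\delta E_n+\frac1\kappa\|\delta\theta_n\|^2+2\tau\|\nabla^2v_n\|^2\le aE_n+\|\nabla b_n\|^2,\qquad a=C(1+1/\kappa). \tag{3.8}$$

Let $a\tau\le1/2$, so that $(1-a\tau)^{-1}\le e^{2a\tau}$. Iterating (3.8) gives

$$\max_{n}E_n\le e^{2aT}\big(E_0+\|\nabla b\|_{L^2(Q)}^2\big). \tag{3.9}$$

Next, we sum (3.8) over $n$, use (3.4), and compare terms in (2.8). We conclude that

$$\tau\sum_{n=1}^N\Big(\|\delta v_n\|^2+\|\delta\sigma_n\|^2+\|\delta\theta_n\|^2+\|q_n\|^2+\|\Delta\theta_n\|^2+\tau\|\Delta v_n\|^2\Big) \tag{3.10}$$

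is bounded independently of $\tau$.

## 4. The existence result

We prove Theorem 2.2 and then Theorem 2.5. For a discrete sequence $(z_n)$, let $\hat z_\tau$ be the piecewise linear interpolant, and let $\bar z_\tau$ equal $z_n$ on $((n-1)\tau,n\tau]$. Then

$$\|\bar z_\tau-\hat z_\tau\|_{L^2(Q)}\le\tau\|\partial_t\hat z_\tau\|_{L^2(Q)}.$$

**Convergence and first consequences.** By (3.9) and (3.10), along a subsequence $\tau\to0$ we have

$$(\hat v_\tau,\hat\sigma_\tau,\hat\theta_\tau)\to(v,\sigma,\theta)\quad\text{weakly star in } H^1(0,T;H)\cap L^\infty(0,T;V),$$

$$(\bar v_\tau,\bar\sigma_\tau,\bar\theta_\tau)\to(v,\sigma,\theta)\quad\text{weakly star in } L^\infty(0,T;V),$$

$$\bar q_\tau\to q,\qquad h(\bar q_\tau)\to\lambda,\qquad \Delta\bar\theta_\tau\to\Delta\theta\quad\text{weakly in } L^2(Q).$$

Moreover, $\tau\Delta\bar v_\tau\to0$ and $\bar b_\tau\to b$ strongly in $L^2(Q)$. The limit has the regularity of Definition 2.1, and it satisfies (1.5) and (2.6).

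By the Aubin–Lions–Simon theorem [18], we may assume that $\bar\theta_\tau\to\theta$ a.e. Hence $\theta\in J$, and $k(\bar\theta_\tau)$ and $f(\bar\theta_\tau)$ converge boundedly a.e. This suffices to obtain (1.1), (1.2), $\operatorname{tr}q=0$ and

$$c_0\,\partial_t\theta-\kappa\Delta\theta=k(\theta)\lambda-f(\theta)\operatorname{div}v. \tag{4.1}$$

For fixed $\eta\in\mathbb S_D$ and $m\in K$, the inequalities

$$\bar\sigma_\tau:\eta\le k(\bar\theta_\tau)h(\eta),\qquad m:\bar q_\tau\le h(\bar q_\tau)$$

pass to the weak limit. Letting $\eta$ and $m$ range over countable dense sets, we deduce that

$$\sigma_D\in k(\theta)K,\qquad \sigma:q\le k(\theta)h(q)\le k(\theta)\lambda\quad\text{a.e. in } Q. \tag{4.2}$$

**Identification of the dissipation.** As in [5], we compute the dissipation from the mechanical energy. Set

$$\mathcal E(v,\sigma)=\tfrac12\|v\|^2+\tfrac12\|\sigma\|_{\mathbb A}^2.$$

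Test (2.8) by $v_n$ and (2.9) by $\sigma_n$, and sum over $n$. We obtain

$$\int_Qk(\bar\theta_\tau)h(\bar q_\tau)\le\mathcal E(v_0,\sigma_0)-\mathcal E(v_N,\sigma_N)+\int_Q\big(\bar b_\tau\cdot\bar v_\tau+\bar\sigma_\tau:L+f(\bar\theta_\tau)\operatorname{div}\bar v_\tau\big).$$

Since $(v_N,\sigma_N)\to(v(T),\sigma(T))$ weakly in $H$, lower semicontinuity yields

$$\int_Qk(\theta)\lambda\le\mathcal E(v_0,\sigma_0)-\mathcal E(v(T),\sigma(T))+\int_Q\big(b\cdot v+\sigma:L+f(\theta)\operatorname{div}v\big).$$

The regularity of the limit allows us to test (1.1) by $v$ and (1.2) by $\sigma$. The resulting energy identity says that the last right side equals $\int_Q\sigma:q$. Together with (4.2), this forces

$$\sigma:q=k(\theta)h(q)=k(\theta)\lambda\quad\text{a.e. in } Q.$$

Thus (1.3) holds, and (4.1) is (1.4). Theorem 2.2 is proved. ∎

**The bounded domain.** We turn to Theorem 2.5. Replace $\mathbb S$ and $\mathbb S_D$ by $\mathbb R^d$, and $\varepsilon(v)$ by $\nabla v$. Take $\mathbb C=\mu$, $f=0$ and $L=0$, and let $K$ be the unit ball. Then $h(q)=|q|$ and $R^2=1/\mu$, and $\Sigma(\xi,s)$ is the projection of $\xi$ onto the ball of radius $s$.

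We solve the scheme with the natural boundary conditions

$$(\tau\nabla v_n+\sigma_n)\cdot\nu=0,\qquad \partial_\nu\theta_n=0.$$

Proposition 3.1 and estimates (3.2)–(3.5) are unchanged. Only (3.6) requires a new proof.

Assume inductively that $\sigma_{n-1}\in V$ and $\sigma_{n-1}\cdot\nu=0$. The function $v_n$ solves a homogeneous conormal problem with right side in $H$ and flux

$$\mathcal F(x,p)=\tau p+\Sigma\big(\sigma_{n-1}(x)+\tau\mu p,\ k_n(x)\big).$$

This flux is Lipschitz and strongly monotone in $p$. Its increments in $x$ are bounded by those of the $V$-functions $\sigma_{n-1}$ and $k_n$.

The standard difference quotient method therefore gives $v_n\in W$. Indeed, after flattening the boundary, tangential quotients control the tangential derivatives of $\nabla v_n$. The equation then puts the normal flux in $H^1$, and strong monotonicity recovers the normal derivative of $v_n$ from it.

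By Lemma 2.6, it follows that $\sigma_n,q_n\in V$. Both in $\Omega$ and on $\Gamma$, these fields are nonnegative multiples of $\xi=\sigma_{n-1}+\tau\mu\nabla v_n$. Writing $\sigma_n=\alpha\xi$, the boundary condition becomes $\tau(1+\alpha\mu)\partial_\nu v_n=0$. Hence

$$\partial_\nu v_n=\sigma_n\cdot\nu=q_n\cdot\nu=0,\qquad \mathrm{II}(\sigma_n,q_n)\ge0\quad\text{on }\Gamma.$$

We now test (2.8) by $-\Delta v_n$. Apply (2.11) with $X=\sigma_n$ and $Y=\nabla v_n=\mu^{-1}\delta\sigma_n+q_n$. Since $\nabla Y$ is symmetric,

$$\int_\Omega\operatorname{div}\sigma_n\,\Delta v_n\ge\frac12\delta S_n+\int_\Omega\nabla\sigma_n:\nabla q_n,\qquad S_n=\frac1\mu\Big(\|\nabla\sigma_n\|^2+\int_\Gamma\mathrm{II}(\sigma_n,\sigma_n)\Big).$$

Interior difference quotients and (2.12) give $\nabla\sigma_n:\nabla q_n\ge\nabla k_n\cdot\nabla|q_n|$ a.e. Since $\partial_\nu k_n=0$, the last integral over $\Omega$ is at least $-\int_\Omega|q_n|\Delta k_n$. We arrive at

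$$\frac12\delta\big(\|\nabla v_n\|^2+S_n\big)+\tau\|\Delta v_n\|^2\le\|\nabla b_n\|\,\|\nabla v_n\|+\int_\Omega|q_n|\Delta k_n.$$

This is (3.6) with $S_n$ in place of $\|\nabla\sigma_n\|_{\mathbb A}^2$. Convexity gives $S_n\ge\mu^{-1}\|\nabla\sigma_n\|^2$, and $S_0$ is finite by the trace theorem. The remaining estimates and the passage to the limit are the same as before, and the boundary conditions are preserved under weak convergence. Theorem 2.5 is proved. ∎

## 5. The nonexistence result

We return to the torus, which has unit measure, and prove Theorem 2.3.

**Choice of the data.** Take $q_*\in\mathbb S_D$ with $|q_*|_{\mathbb C}=1$ and $h(q_*)=R$, and take $m\in K$ with $m:q_*=R$. The function $\eta\mapsto R|\eta|_{\mathbb C}-m:\eta$ is nonnegative on $\mathbb S_D$ and vanishes at $q_*$. Its differential at $q_*$ is therefore zero, whence

$$R\,\mathbb Cq_*:\eta=m:\eta\le h(\eta)\quad\text{for every }\eta\in\mathbb S_D. \tag{5.1}$$

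We choose

$$v_0=0,\qquad \theta_0=\bar\theta,\qquad \sigma_0=k(\bar\theta)m,\qquad L=q_*,\qquad b=0.$$

These data satisfy (2.4). Suppose that a strong solution exists on some interval $(0,T)$, and put $\Lambda(t)=\int_{Q_t}h(q)\ge0$.

**Lower bound for the stress.** Multiply (1.2) by $\mathbb Cq_*$ and integrate over $Q_t$. The mean of $\varepsilon(v)$ is zero, so (5.1) gives

$$\int_\Omega\sigma(t):q_*\ge Rk(\bar\theta)+t-\frac{\Lambda(t)}{R}. \tag{5.2}$$

**Upper bound for the stress.** Let $\omega(t)=\|\partial_t\theta\|_{L^2(Q_t)}$, which tends to zero as $t\to0$. We have

$$\|\theta(t)-\bar\theta\|^2\le t\,\omega(t)^2=o(t),\qquad \|\theta-\bar\theta\|_{L^2(Q_t)}\le t\,\omega(t)=o(t). \tag{5.3}$$

Integrate (1.4) over $Q_t$. The functions $k$ and $f$ are Lipschitz, $h(q)$ and $\operatorname{div}v$ belong to $L^2(Q)$, and $\operatorname{div}v$ has zero mean. Hence (5.3) yields

$$c_0\int_\Omega(\theta(t)-\bar\theta)=k(\bar\theta)\Lambda(t)+o(t).$$

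The stress constraint, Taylor's formula and (5.3) now imply

$$\int_\Omega\sigma(t):q_*\le R\int_\Omega k(\theta(t))=Rk(\bar\theta)+\frac{R\,k(\bar\theta)k'(\bar\theta)}{c_0}\,\Lambda(t)+o(t). \tag{5.4}$$

**End of the proof.** Comparing (5.2) with (5.4), we obtain

$$t\le\frac{w'(\bar\theta)}{Rc_0}\,\Lambda(t)+o(t)\quad\text{as } t\to0.$$

Since $w'(\bar\theta)\le0$ and $\Lambda(t)\ge0$, this is impossible. ∎

## References

[1] G. Anzellotti, S. Luckhaus, Dynamical evolution of elasto-perfectly plastic bodies, *Appl. Math. Optim.* **15** (1987) 121–140.

[2] J.-F. Babadjian, C. Mifsud, Hyperbolic structure for a simplified model of dynamical perfect plasticity, *Arch. Ration. Mech. Anal.* **223** (2017) 761–815.

[3] S. Bartels, T. Roubíček, Thermoviscoplasticity at small strains, *Z. Angew. Math. Mech.* **88** (2008) 735–754.

[4] P. M. Bies, T. Cieślak, M. Fuest, J. Lankeit, B. Muha, S. Trifunović, Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity, arXiv:2507.20794 (2025).

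[5] E. Bonetti, P. Colli, M. Fabrizio, G. Gilardi, Existence of solutions for a mathematical model related to solid-solid phase transitions in shape memory alloys, arXiv preprint (2013).

[6] K. Chełmiński, R. Racke, Mathematical analysis of a model from thermoplasticity with kinematic hardening, *J. Appl. Anal.* **12** (2006) 37–57.

[7] T. Cieślak, B. Muha, S. Trifunović, Global weak solutions in nonlinear 3D thermoelasticity, arXiv:2210.09800 (2022).

[8] T. Cieślak, S. Owczarek, K. Wielgos, Entropy-energy solutions for thermo-visco-elastic systems with Mróz-type inelastic behavior, arXiv:2510.04152 (2025).

[9] B. Després, F. Lagoutière, N. Seguin, Weak solutions to Friedrichs systems with convex constraints, *Nonlinearity* **24** (2011) 3055–3081.

[10] P. Grisvard, "Elliptic Problems in Nonsmooth Domains", Pitman, Boston, 1985.

[11] P. Gwiazda, F. Z. Klawe, A. Świerczewska-Gwiazda, Thermo-visco-elasticity for Norton–Hoff-type models, *Nonlinear Anal. Real World Appl.* **26** (2015) 199–228.

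[12] P. Krejčí, J. Sprekels, On a system of nonlinear PDEs with temperature-dependent hysteresis in one-dimensional thermoplasticity, *J. Math. Anal. Appl.* **209** (1997) 25–46.

[13] M. Kunze, M. D. P. Monteiro Marques, On parabolic quasi-variational inequalities and state-dependent sweeping processes, *Topol. Methods Nonlinear Anal.* **12** (1998) 179–191.

[14] P.-L. Lions, C. Villani, Régularité optimale de racines carrées, *C. R. Acad. Sci. Paris Sér. I Math.* **321** (1995) 1537–1541.

[15] J.-J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, *J. Differential Equations* **26** (1977) 347–374.

[16] R. Rossi, From visco to perfect plasticity in thermoviscoelastic materials, *Z. Angew. Math. Mech.* **98** (2018) 1123–1189.

[17] T. Roubíček, Thermodynamics of perfect plasticity, *Discrete Contin. Dyn. Syst. Ser. S* **6** (2013) 193–214.

[18] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* **146** (1987) 65–96.

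[19] A. E. Tzavaras, Effect of thermal softening in shearing of strain-rate dependent materials, *Arch. Rational Mech. Anal.* **99** (1987) 349–374.

[20] T. W. Wright, "The Physics and Mathematics of Adiabatic Shear Bands", Cambridge University Press, Cambridge, 2002.
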